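\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ol}{\overline}

\title{A reciprocity constraint on unit signatures\\ in number fields of odd degree, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The heuristics of Dummit and Voight predict that every integer $s$ with $1\le s\le r_1$ is the unit signature rank of infinitely many $S_n$-fields of odd degree $n$ and signature $(r_1,r_2)$. We prove this for every $r_1$ and $s$, once $r_2$ is sufficiently large. For the ranks $s<(r_1+1)/2$, which force the class number to be even, we need few complex places or none. For odd $n\ge7$, we obtain infinitely many $S_n$-fields with a totally positive system of fundamental units whenever $r_1\le(n+1)/2$, and infinitely many totally real $S_n$-fields of each rank between $(n+1)/3$ and $(n+1)/2$. The proof compares quadratic reciprocity in $K$ with quartic reciprocity in $K(i)$. It does not require knowing a fundamental system of units.
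\end{abstract}

\section{Introduction}

\subsection{The existence problem}

Let $K$ be a number field with $r_1\ge1$ real places and $r_2$ complex places. The signs of the units of $K$ at the real places form a subgroup of $\{\pm1\}^{r_1}$, whose rank $s(K)$ is called the \emph{unit signature rank}. A classical theorem of Armitage and Fr\"ohlich \cite{AF} says that a field whose units have few signs must have a large class group:
\begin{equation}\label{eq-AF}
\dim_{\mathbb F_2}\Cl(K)[2]\ \ge\ \lceil r_1/2\rceil-s(K).
\end{equation}
Call a field of degree $n$ an \emph{$S_n$-field} if its Galois closure has group $S_n$. Dummit and Voight \cite[\S7]{DV} conjectured the distribution of $s(K)$ among $S_n$-fields of odd degree. Their conjecture predicts a positive answer to the following question.

\begin{question*}
Let $n=r_1+2r_2\ge3$ be odd, and let $1\le s\le r_1$. Are there infinitely many $S_n$-fields of signature $(r_1,r_2)$ and unit signature rank $s$?
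\end{question*}

For each value of $r_1$, we answer this question in all but finitely many degrees.

\begin{theorem}\label{thm-main}
Let $r_1$ be odd, and let $1\le s\le r_1$. For every sufficiently large $r_2$, there are infinitely many $S_n$-fields of signature $(r_1,r_2)$ and unit signature rank $s$.
\end{theorem}

Explicit ranges are given in \S\ref{sec-results}. They include totally real fields of every odd degree $n\ge7$ for which the right-hand side of \eqref{eq-AF} is positive, and as large as $n/6+O(1)$.

\subsection{Relation to earlier work}

Bhargava and Varma \cite{BV} obtained positive-proportion results on unit signatures of cubic fields by averaging the $2$-torsion in class groups and narrow class groups. Ho, Shankar, and Varma \cite{HSV} bounded the corresponding averages for fields defined by binary forms of odd degree, and thereby answered the Question for $s=r_1$ and $r_2\ge1$. These arguments work by showing that the class number is often odd. By \eqref{eq-AF}, fields of odd class number never have $s<(r_1+1)/2$.

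Below this threshold, Dummit and Voight \cite{DV} studied totally real cubic and quintic fields numerically, and Breen, Varma, and Voight, with Elkies \cite{BVV}, proved that infinitely many \emph{cyclic cubic} fields have $s=1$. The difference $r_1-s$ is also known to be unbounded among abelian fields \cite{DDK,DK}. We know of no earlier construction of $S_n$-fields of odd degree $n\ge7$ with $s<(r_1+1)/2$.

Our proof uses three older ideas. Ankeny, Brauer, and Chowla \cite{ABC} produced units by making a defining polynomial take the value $\pm1$ at many integers. Making it take perfect powers as values is a standard way to produce ideal classes and unramified extensions; see Azuhata--Ichimura \cite{AI}, Nakano \cite{Nak}, and Bilu--Gillibert \cite{BG}. Finally, quartic residue symbols have long been used to exclude units of norm $-1$ in real quadratic fields, for instance by Scholz \cite{Sch}. The new step is to couple the value of the polynomial at an integer to its value at a nonreal \emph{Gaussian} integer, so that the two together impose a relation on the signs of all units.

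\subsection{Main results on unit signatures}\label{sec-results}

Throughout, $n=r_1+2r_2$ is odd.

\subsubsection{Statements of results, part $(i)$: small ranks}

Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm-small}
Let $n\ge7$, and let $s\ge1$ be an integer such that
\begin{equation}\label{eq-range}
\frac{r_1-2r_2+1}{3}\ \le\ s\ \le\ \frac{r_1+1}{2}.
\end{equation}
Then infinitely many $S_n$-fields of signature $(r_1,r_2)$ have unit signature rank $s$.
\end{theorem}

The cases $s=1$ and $r_2=0$ read as follows.

\begin{corollary}
Let $n\ge7$ and $r_1\le(n+1)/2$. Then infinitely many $S_n$-fields of signature $(r_1,r_2)$ have a totally positive system of fundamental units.
\end{corollary}

\begin{corollary}
Let $n\ge7$ and $(n+1)/3\le s\le(n+1)/2$. Then infinitely many totally real $S_n$-fields have unit signature rank $s$.
\end{corollary}

\subsubsection{Statements of results, part $(ii)$: large ranks}

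The remaining ranks need a shorter argument, but many more complex places.

\begin{theorem}\label{thm-large}
Let $(r_1+1)/2<s\le r_1$, and suppose that $n\ge3^s$. Then infinitely many $S_n$-fields of signature $(r_1,r_2)$ have unit signature rank $s$.
\end{theorem}

Theorems \ref{thm-small} and \ref{thm-large} together imply Theorem \ref{thm-main}.

\subsection{Comparison with the heuristics}

Fields of small signature rank are expected to be rare. Among totally real quintic fields, for example, the predicted proportions with $s=2$ and $s=1$ are about $0.058\%$ and $0.000019\%$ \cite[\S1]{DV}.

Dummit and Voight also predict how often the surjection $\Cl^+(K)\to\Cl(K)$ from the narrow class group splits. Its kernel is elementary abelian of rank $r_1-s(K)$, whereas the $2$-ranks of the two groups differ by at most $\lfloor r_1/2\rfloor$ (this is the strong form of the theorem of Armitage and Fr\"ohlich; see \cite[\S3]{DV}). So the surjection does not split when $s(K)=(r_1-1)/2$. This value is positive and satisfies \eqref{eq-range} whenever $r_1\ge3$ and $n\ge7$.

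\begin{corollary}
For every signature with $n\ge7$ and $r_1\ge3$, there are infinitely many $S_n$-fields $K$ for which $\Cl^+(K)\to\Cl(K)$ does not split.
\end{corollary}

Our results fall short of the conjecture in two respects. They concern existence only, and give no positive density. They also do not answer the Question in every signature. In particular, we prove nothing about totally real fields with $s<(n+1)/3$ or $s>(n+1)/2$.

\subsection{Method of proof}

To bound $s(K)$ from below, we write down units. To bound it from above, we find relations that the signs of every unit must satisfy. Quadratic reciprocity supplies at most $(r_1-1)/2$ independent relations. In \S\ref{sec-rel}, we show how quartic reciprocity in $K(i)$ supplies more, and we translate the hypotheses into local conditions on a defining polynomial $f$.

We construct $f$ by interpolation. Its values are required to be $1$, squares, or negatives of squares at certain integers, and fourth powers at certain Gaussian integers. These requirements conflict modulo some primes $p\equiv3\pmod4$. In \S\ref{sec-local}, we resolve each conflict by placing four $p$-adic roots of $f$ so that the quadratic and quartic symbols at $p$ agree. In \S\ref{sec-proofs}, an elementary sieve combines the local solutions and proves Theorem \ref{thm-small}. We then prove Theorem \ref{thm-large}.

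\section{Relations among the signs of units}\label{sec-rel}

In this section, we prove the reciprocity constraint (Proposition \ref{prop-rec}) and use it to reduce Theorem \ref{thm-small} to a problem about polynomials (Proposition \ref{prop-rank}). From now on we write $r=r_1$.

\subsection{Comparing two reciprocity laws}

Let $K$ be a number field with a real place, let $L=K(i)$, and denote the nontrivial automorphism of $L/K$ by a bar. The extension $L/K$ is unramified at the odd primes.

\begin{proposition}\label{prop-rec}
Let $\beta\in K^\times$ and $\gamma\in L^\times$ satisfy the following two conditions:
\begin{itemize}
\item[(a)] At every place above $2$, the element $\beta$ is a square in the completion of $K$, and $\gamma$ is a fourth power in the completion of $L$.
\item[(b)] For every odd prime $\mathfrak P$ of $L$, we have $v_{\mathfrak P}(\gamma)-v_{\mathfrak P}(\ol\gamma)\equiv2v_{\mathfrak P}(\beta)\pmod4$.
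\end{itemize}
Then every unit of $K$ is negative at an even number of the real places at which $\beta$ is negative.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be a unit. Write $(\ ,\ )$ for the quadratic Hilbert symbols of $K$ and $\langle\ ,\ \rangle$ for the quartic Hilbert symbols of $L$. We claim that for every finite prime $\mathfrak p$ of $K$,
\begin{equation}\label{eq-match}
(\varepsilon,\beta)_{\mathfrak p}=\prod_{\mathfrak P\mid\mathfrak p}\langle\varepsilon,\gamma\rangle_{\mathfrak P}.
\end{equation}
If $\mathfrak p\mid2$, both sides are $1$ by (a). If $\mathfrak p$ is odd, the symbols are tame. Up to the choice of normalization, which may invert all the quartic symbols, they are given in terms of power residue symbols by
\[
(\varepsilon,\beta)_{\mathfrak p}=(\varepsilon/\mathfrak p)_2^{\,v_{\mathfrak p}(\beta)},
\qquad
\langle\varepsilon,\gamma\rangle_{\mathfrak P}=(\varepsilon/\mathfrak P)_4^{\,v_{\mathfrak P}(\gamma)};
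\]
see \cite[Ch.~V, \S3]{Neu}.

Suppose that $\mathfrak p$ is inert in $L$. Then $v_{\mathfrak p}(\beta)$ is even by (b). The norm $q$ of $\mathfrak p$ is $3$ modulo $4$, so $q-1$ divides $(q^2-1)/4$, and hence $(\varepsilon/\mathfrak P)_4=1$. Both sides of \eqref{eq-match} are therefore $1$.

Suppose instead that $\mathfrak p$ splits as $\mathfrak P\ol{\mathfrak P}$. As $\varepsilon\in K$, the symbol $(\varepsilon/\ol{\mathfrak P})_4$ is the conjugate, and so the inverse, of $(\varepsilon/\mathfrak P)_4$. By (b), the right-hand side of \eqref{eq-match} equals $(\varepsilon/\mathfrak P)_4^{\,2v_{\mathfrak p}(\beta)}$. This is the left-hand side, because $\mathfrak p$ and $\mathfrak P$ have the same residue field.

Now multiply \eqref{eq-match} over all $\mathfrak p$ and apply the product formula \cite[Ch.~VI, \S8]{Neu} in both fields. Since $L$ is totally complex, the right-hand sides have product $1$. Hence $\prod_{v\text{ real}}(\varepsilon,\beta)_v=1$, which is the assertion.
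\end{proof}

\begin{remark}
When $\gamma=1$, the hypotheses say that $\beta$ generates the square of an ideal and is a square above $2$. By the product formula, the sign vectors of such elements span a totally isotropic subspace of $\mathbb F_2^r$. They therefore give at most $(r-1)/2$ independent relations.
\end{remark}

\subsection{Fields defined by interpolation}\label{sec-interp}

Until the end of \S\ref{sec-small}, we assume the hypotheses of Theorem \ref{thm-small} and put $m=(r+1)/2-s\ge0$. We then have
\begin{equation}\label{eq-count}
r=2s+2m-1,\qquad s+4m\le n+1,\qquad s+2m\le n-2.
\end{equation}
The first inequality restates the lower bound in \eqref{eq-range}. The second follows from the first if $m\ge2$. If $m\le1$, it holds because $s+2m\le(n+3)/2$ and $n\ge7$.

In \S\ref{sec-local}, we will choose integers
\[
u_1<\dots<u_s<a_1<b_1<\dots<a_m<b_m
\]
and nonreal Gaussian integers $\alpha_1,\ol\alpha_1,\dots,\alpha_m,\ol\alpha_m$, all distinct. We call these $s+4m$ numbers the \emph{nodes}. Let $M\in\Z[x]$ be the monic polynomial whose roots are the nodes, and let $U=\prod_k(x-u_k)$.

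For a ring $R$, write $R[i]=R\otimes\Z[i]$. Let $\A(R)$ be the set of tuples $t=(y,z,w,h)$ in which $y,z\in R^m$, $w\in R[i]^m$, and $h\in R[x]$ has degree at most $n-s-4m$. (Thus $h=0$ if $s+4m=n+1$.) If $2\operatorname{disc}(M)$ is invertible in $R$, let $f_t\in R[x]$ be the unique polynomial that has quotient $h$ on division by $M$ and satisfies
\begin{equation}\label{eq-values}
f_t(u_k)=1,\qquad f_t(a_j)=-y_j^2,\qquad f_t(b_j)=z_j^2,\qquad f_t(\alpha_j)=w_j^4
\end{equation}
for all $j$ and $k$. It has degree at most $n$. Conversely, every polynomial of degree at most $n$ with values of the shape \eqref{eq-values} is of the form $f_t$.

Let $f$ be a polynomial that vanishes at no node, and let $\theta$ be a root of $f$. For each node $c$, put
\[
x_c=\frac{\theta-c}{\theta-u_1}.
\]
We say that $f\in\Q_p[x]$ is \emph{admissible at $p$} if the following hold for every root $\theta\in\ol\Q_p$, both choices of $i\in\ol\Q_p$, and all $j$ and $k$:
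\begin{itemize}
\item[(A1)] The element $x_{u_k}$ is a unit.
\item[(A2)] If $p$ is odd, and $\nu$ is the valuation of $\Q_p(\theta,i)$ with value group $\Z$, then $\nu(x_{b_j})$ is even and
\[
\nu(x_{\alpha_j})-\nu(x_{\ol\alpha_j})\equiv2\nu(x_{a_j})\pmod4.
\]
\item[(A3)] If $p=2$, then $x_{u_k}$, $x_{b_j}$, and $-x_{a_j}$ are squares in $\Q_2(\theta)$, and $x_{\alpha_j}$ is a fourth power in $\Q_2(\theta,i)$.
\end{itemize}
We say that $f\in\R[x]$ is \emph{admissible at $\infty$} if it has degree $n$ and exactly $r$ real roots, of which exactly
\begin{equation}\label{eq-position}
2k-2\text{ are less than }u_k,\qquad 2s+2j-3\text{ are less than }a_j,\qquad 2s+2j-2\text{ are less than }b_j.
\end{equation}

\begin{proposition}\label{prop-rank}
Let $f\in\Q[x]$ be irreducible and admissible at every place, and let $\theta$ be a root of $f$. Then $K=\Q(\theta)$ has signature $(r_1,r_2)$ and unit signature rank $s$.
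\end{proposition}

\begin{proof}
Order the real places of $K$ by the size of $\theta$. Every real root exceeds $u_1$, so for a real node $c$, the element $x_c$ is negative precisely at the roots less than $c$. By (A1) and \eqref{eq-position}, the elements $-1,x_{u_2},\dots,x_{u_s}$ are units with independent sign vectors. Hence $s(K)\ge s$.

Let $\varepsilon$ be any unit, and let $\sigma_l$ be the product of its signs at the first $l$ real places. Apply Proposition \ref{prop-rec} with $\gamma=1$ and with $\beta=x_{u_k}$ or $\beta=x_{b_j}$. By \eqref{eq-position}, we find that $\sigma_l=1$ for every even $l\le r-1$. Apply it next with $\beta=-x_{a_j}$ and $\gamma=x_{\alpha_j}$. This $\beta$ is negative precisely at the roots greater than $a_j$, so $\sigma_l=\sigma_r$ for every odd $l\ge2s-1$. The sign vector of $\varepsilon$ is thus determined by the $s$ signs $\sigma_1,\sigma_3,\dots,\sigma_{2s-1}$, and so $s(K)\le s$.
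\end{proof}

\section{Polynomials over local fields}\label{sec-local}

The purpose of this section is to prove the following proposition, together with its real analogue (Lemma \ref{lem-real}).

\begin{proposition}\label{prop-local}
The nodes can be chosen so that, for every prime $p$, the polynomial $f_t$ is admissible at $p$ for all $t$ in some nonempty open subset of $\A(\Q_p)$.
\end{proposition}

It suffices to find a \emph{model} at each $p$. By this we mean a polynomial in $\Q_p[x]$ of degree at most $n$, with values of the shape \eqref{eq-values}, such that every sufficiently close polynomial of degree at most $n$ is admissible at $p$. We choose the real nodes in \S\ref{sec-nodes}. We construct models at a finite set of exceptional primes in \S\ref{sec-exc}, and choose the nonreal nodes there. The remaining places are treated in \S\S\ref{sec-odd}--\ref{sec-real}.

\subsection{The real nodes}\label{sec-nodes}

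Let $N=2^{10}\prod_{2<p\le2n}p$, and set $u_k=-(s+1-k)^2N^2$. Choose $a_1,b_1,\dots,a_m,b_m$ in this order, each larger than all earlier nodes, subject to the following rules:
\begin{itemize}
\item Each $a_j$ is the square of an integer congruent to $1$ modulo $N$, and each $b_j$ is divisible by $N$.
\item If a prime $p>2n$ divides the difference of two earlier nodes, then the new node is not congruent modulo $p$ to any earlier node.
\end{itemize}
There are fewer than $n$ earlier nodes. The second rule therefore concerns finitely many primes, and at each of them it excludes fewer than $2n$ residue classes for $b_j$ or for $\sqrt{a_j}$. So the Chinese remainder theorem allows these choices.

Call a prime $p\equiv3\pmod4$ \emph{exceptional} if it divides some difference $a_j-b_l$.

\begin{lemma}\label{lem-nodes}
No prime $p\equiv3\pmod4$ divides a difference $a_j-u_k$. Modulo an exceptional prime, exactly one pair of real nodes is congruent.
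\end{lemma}

\begin{proof}
Every prime factor of $u_k$ divides $N$. Hence $a_j-u_k$ is a sum of two coprime squares, which proves the first assertion.

Let $p$ be exceptional. Since $a_j-b_l\equiv1\pmod N$, we have $p>2n$. Take a pair $a_j\equiv b_l\pmod p$, and let $c$ be its later member. By the second rule, the nodes preceding $c$ are pairwise incongruent modulo $p$, so only one of them is congruent to $c$. By the same rule, no node after $c$ is congruent to an earlier one.
\end{proof}

We will use the following criterion at all odd primes.

\begin{lemma}\label{lem-easy}
Let $p$ be odd, and let $f\in\Z_p[x]$.
\begin{itemize}
\item[(a)] If $f(c)$ is a unit of $\Z_p[i]$ for every node $c$, then all the $x_c$ are units, for every root of $f$. In particular, $f$ is admissible at $p$.
\item[(b)] Suppose that $p\nmid\operatorname{disc}(M)$, that $f=f_t$ with $t\in\A(\Z_p)$, and that $f$ vanishes at no node. If no node is a multiple root of $f$ modulo a prime of $\Z[i]$ above $p$, then $f$ is admissible at $p$.
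\end{itemize}
\end{lemma}

\begin{proof}
If a root $\theta$ is not integral, or is integral and congruent to no node, then all the $x_c$ are units. This proves (a). In (b), the only other possibility is that $\theta$ is congruent to exactly one node $c$, which is not one of the $u_k$. Then $f'(c)$ is a unit. By Hensel's lemma $\theta\in\Q_p(c)$, and $\nu(\theta-c)=\nu(f(c))$. By \eqref{eq-values}, this valuation is even if $c$ is real, and is divisible by $4$ otherwise. Thus (A1) and (A2) hold.
\end{proof}

\subsection{Exceptional primes}\label{sec-exc}

Let $p$ be exceptional, let $a=a_j$ and $b=b_l$ be the two congruent real nodes, and let $e=v_p(a-b)$. The ring $\Z_p[i]$ is the unramified quadratic extension of $\Z_p$. Choose a unit $\lambda\in\Z_p[i]$ whose norm is a nonsquare modulo $p$; note that $\lambda\not\equiv\ol\lambda\pmod p$. Put
\[
\xi=b+p^{2e}\lambda,\qquad E_1=(x-\xi)(x-\ol\xi),\qquad E_2=\Big(x-\frac{a+b}2\Big)^2-p^{2e+1},\qquad E=E_1E_2.
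\]
The $s+2m-1$ real nodes other than $b$ are pairwise incongruent modulo $p$, and $E\equiv(x-a)^4\pmod p$. We may therefore choose $g\in\Z_p[x]$ of degree at most $s+2m-2$ such that
\[
g(a)=-1,\qquad g(u_k)=\frac1{E(u_k)},\qquad g(a_{j'})=\frac{-1}{E(a_{j'})}\ \ (j'\ne j),\qquad g(b_{l'})=\frac1{E(b_{l'})}\ \ (l'\ne l).
\]
The polynomial $F_p=Eg$ has degree at most $n$, by \eqref{eq-count}.

\begin{lemma}\label{lem-exc}
There is a unit $\delta\in\Z_p[i]$ such that $F_p$ is a model at $p$ whenever
\begin{equation}\label{eq-alpha}
\alpha_j\equiv\xi+p^{4e}\delta\pmod{p^{4e+1}}\qquad\text{and}\qquad\alpha_{j'}\equiv u_1\pmod p\quad\text{for }j'\ne j.
\end{equation}
\end{lemma}

\begin{proof}
We first check the values of $F_p$. At the real nodes other than $a$ and $b$, they are $\pm1$ with the required signs. For $j'\ne j$ we have $F_p(\alpha_{j'})\equiv1\pmod p$, so this value is a fourth power.

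Each of $E_1(a)$, $4E_2(a)$, and $4E_2(b)$ lies in $(a-b)^2(1+p\Z_p)$, and is thus a square. Hence $-F_p(a)$ is a square. Moreover, $E_1(b)=p^{4e}\lambda\ol\lambda$ and $g(b)\equiv-1\pmod p$ are both nonsquares of even valuation. Hence $F_p(b)$ is a square. Finally, writing $\alpha=\alpha_j$, we have
\[
p^{-8e}F_p(\alpha)\equiv-\delta\,(\lambda-\ol\lambda)\Big(\frac{a-b}{2p^e}\Big)^2\pmod p.
\]
We choose $\delta$ so that the right-hand side is $1$ modulo $p$. Then $F_p(\alpha)$ is a fourth power.

We next check admissibility. Let $\theta$ be a root of $E$. Then $\theta-c$ is a unit for each node $c$ other than $a,b,\alpha,\ol\alpha$. The roots of $E_1$ are unramified, and those of $E_2$ have ramification index $2$. The remaining valuations are as follows:
\[
\begin{array}{c|cccc}
\theta&\nu(\theta-a)&\nu(\theta-b)&\nu(\theta-\alpha)&\nu(\theta-\ol\alpha)\\ \hline
\xi&e&2e&4e&2e\\
\ol\xi&e&2e&2e&4e\\
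\text{a root of }E_2&2e&2e&2e&2e
\end{array}
\]
Conditions (A1) and (A2) hold in each row.

The four roots of $E$ are simple roots of $F_p$. By Hensel's and Krasner's lemmas, any $f$ sufficiently close to $F_p$ has four nearby roots, which generate the same fields and have the same table of valuations. Dividing $f$ by the monic quartic with these roots leaves a polynomial close to $g$. Since $g$ is integral and takes unit values at all the nodes, Lemma \ref{lem-easy}(a) applies to this quotient, and accounts for the remaining roots of $f$.
\end{proof}

We now fix the nonreal nodes. By the Chinese remainder theorem in $\Z[i]$, we may take each $\alpha_j$ to be divisible by $2^{10}$ and require \eqref{eq-alpha} at every exceptional prime. Subject to these congruences, we choose the $\alpha_j$ so that they and their conjugates are nonreal and distinct.

\begin{remark}
Exceptional primes do occur when $m\ge1$, because $b_j-a_j$ is positive and congruent to $3$ modulo $4$. When $e$ is odd, the first row of the table gives a prime at which $\beta=-x_{a_j}$ has odd valuation. It is at these primes that the quartic symbols in Proposition \ref{prop-rec} are needed.
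\end{remark}

\subsection{The other odd primes}\label{sec-odd}

If $p\equiv1\pmod4$, then $-1$ is a square in $\Z_p$. By Lemma \ref{lem-easy}(a), every polynomial
\begin{equation}\label{eq-split}
1+UH,\qquad H\in p\Z_p[x],\quad\deg H\le n-s,
\end{equation}
is a model at $p$.

Suppose that $p\equiv3\pmod4$ is not exceptional. Factor $M=M_-M_+$ in $\Z_p[x]$, where the roots of $M_-$ are the nodes congruent modulo $p$ to some $a_j$. By Lemma \ref{lem-nodes} and our assumption on $p$, all the $u_k$ and $b_j$ are roots of $M_+$. The two factors are monic and coprime modulo $p$. Hence there is a polynomial $F_p\in\Z_p[x]$ of degree less than $\deg M$ such that $F_p\equiv\pm1\pmod{M_\pm}$. As $8\mid p^2-1$, the element $-1$ is a fourth power in $\Z_p[i]$. So the values of $F_p$ have the shape \eqref{eq-values}, and $F_p$ is a model by Lemma \ref{lem-easy}(a).

\subsection{The prime $2$}\label{sec-two}

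In a finite extension of $\Q_2$, elements congruent to $1$ modulo $8$ are squares, and elements congruent to $1$ modulo $64$ are fourth powers. Recall that $a_j\equiv1\pmod{2^{10}}$, and that all other nodes are divisible by $2^{10}$. We claim that
\[
F_2=1-16^{-n}x^{n-s}U(x)
\]
is a model at $2$. We have $F_2(u_k)=1$. The values $F_2(b_j)$, $F_2(\alpha_j)$, and $-16^nF_2(a_j)$ are all congruent to $1$ modulo $64$. So the values of $F_2$ have the shape \eqref{eq-values}.

Any $f$ of degree at most $n$ that is sufficiently close to $F_2$ satisfies $f(16X)\equiv1-X^n\pmod{64}$. Since $n$ is odd, Hensel's lemma shows that each root $\theta$ of $f$ satisfies $\theta/16\equiv\zeta\pmod{64}$ for some $n$th root of unity $\zeta\in\Q_2(\theta)$. As $\zeta$ has odd order, $\theta$ is a square in $\Q_2(\theta)$. For each node $c$ other than the $a_j$, we have
\[
x_c=\frac{1-c/\theta}{1-u_1/\theta}\equiv1\pmod{64}.
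\]
Moreover, $-x_{a_j}=(a_j-\theta)\,\theta^{-1}(1-u_1/\theta)^{-1}$ is a product of three squares. Thus (A1) and (A3) hold. This completes the proof of Proposition \ref{prop-local}.

\subsection{The real place}\label{sec-real}

For $T>0$ and $t=(y,z,w,h)\in\A(\R)$, write $T\cdot t=(T^2y,T^2z,Tw,T^4h)$. As real coordinates on $\A(\R)$, we use the $y_j$, the $z_j$, the real and imaginary parts of the $w_j$, and the coefficients of $h$. A \emph{box} is a product of compact intervals of positive length in these coordinates.

\begin{lemma}\label{lem-real}
There is a box $\Omega\subset\A(\R)$, on which no $y_j$, $z_j$, or $w_j$ vanishes, such that $f_t$ is admissible at $\infty$ for all $t\in T\cdot\Omega$ when $T$ is sufficiently large.
\end{lemma}

\begin{proof}
Choose a separable polynomial $\varphi\in\R[x]$ of degree $n$, vanishing at no $\alpha_j$, whose real roots are as follows. It vanishes at each $u_k$, and it has one root in each of the open intervals $(u_k,u_{k+1})$ for $k<s$, and $(a_j,b_j)$ and $(b_j,a_{j+1})$ for $j\le m$, where $a_{m+1}=\infty$. This makes $2s-1+2m=r$ real roots. Normalize $\varphi$ to be positive to the left of $u_1$. Then
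\[
\varphi'(u_k)<0,\qquad\varphi(a_j)<0,\qquad\varphi(b_j)>0.
\]
Consequently $\varphi=f_\tau-f_0$ for some $\tau\in\A(\R)$ whose coordinates $y_j,z_j,w_j$ are nonzero. Here $f_0$ denotes $f_t$ at $t=0$.

We have $f_{T\cdot t}=f_0+T^4(f_t-f_0)$. So if $t$ lies in a small box about $\tau$ and $T$ is large, then $T^{-4}f_{T\cdot t}$ is close to $\varphi$. In particular, $f_{T\cdot t}$ has degree $n$ and exactly $r$ real roots, each close to a root of $\varphi$. It is decreasing near $u_k$ and takes the value $1$ there, so the root near $u_k$ lies to the right of $u_k$. This gives \eqref{eq-position}.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Small ranks}\label{sec-small}

\begin{proof}[Proof of Theorem \ref{thm-small}]
We first arrange the Galois group. Choose three distinct primes $\ell_1,\ell_2,\ell_3>n$, all congruent to $1$ modulo $4$. At these primes, take the models \eqref{eq-split} given respectively by
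\[
H=\ell_1x^{n-s},\qquad H=\ell_2x^{n-s-1}+\ell_2^3x^{n-s},\qquad H=\ell_3x^{n-s-2}+\ell_3^4x^{n-s}.
\]
Their Newton polygons have vertices
\[
(0,0),(n,1);\qquad(0,0),(n-1,1),(n,3);\qquad(0,0),(n-2,1),(n,4).
\]
A polynomial $f\in\Q[x]$ of degree $n$ that is close to all three models has the same Newton polygons. Generators of the tame inertia groups then act on its roots with cycle types $(n)$, $(n-1,1)$, and $(n-2,2)$. So the Galois group of $f$ is doubly transitive. As $n-2$ is odd, the group also contains a transposition, and is therefore $S_n$.

Let $\Sigma$ consist of $\ell_1,\ell_2,\ell_3$, the primes dividing $\operatorname{disc}(M)$, and the primes up to $12n$. For each $p\in\Sigma$, fix an open subset of $\A(\Q_p)$ as in Proposition \ref{prop-local}. At the $\ell_k$, take it to be a small neighborhood of a point giving the model just chosen. By the Chinese remainder theorem, the points of $\A(\Q)$ that lie in these open sets and are integral outside $\Sigma$ contain a set of the form
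\[
\Lambda=t_0+q\A(\Z),
\]
where $q$ is a positive integer whose prime factors lie in $\Sigma$.

Let $\Omega$ be as in Lemma \ref{lem-real}. For large $T$, choose $t$ uniformly at random from $\Lambda\cap(T\cdot\Omega)$. Then $f_t$ has Galois group $S_n$, and is admissible at $\infty$ and at each $p\in\Sigma$.

\begin{lemma}\label{lem-sieve}
For large $T$, with positive probability $f_t$ is admissible at every $p\notin\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-sieve}]
Suppose that $f_t$ is not admissible at some $p\notin\Sigma$. By Lemma \ref{lem-easy}(b), there are a prime $\pi\mid p$ of $\Z[i]$ and a node $c$ such that
\begin{equation}\label{eq-bad}
f_t(c)\equiv f_t'(c)\equiv0\pmod\pi.
\end{equation}
After conjugating if necessary, $c$ is one of the $3m$ nodes $a_j,b_j,\alpha_j$. In particular, there is nothing to prove if $m=0$. Let $t_c$ be the variable $y_j$, $z_j$, or $w_j$ attached to $c$. We bound the probability of \eqref{eq-bad} for fixed $c$ and $\pi$.

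The real coordinates of $t$ are independent, and each is uniform on an arithmetic progression with difference prime to $p$. These progressions have $\gg T$ terms, and those for the $y_j$ and $z_j$ have $\gg T^2$ terms. The first congruence in \eqref{eq-bad} says that $\pi$ divides $t_c$. Once the imaginary part of $t_c$ is fixed, this confines its real part to at most one class modulo $p$. So it has probability at most $1/p+O(1/T)$. As $t_c$ is nonzero and has bounded denominator, it also forces $p\ll T^2$.

Choose $c'\in\{a_1,b_1\}$ different from $c$. By Lagrange interpolation,
\[
f_t'(c)=\pm\frac{M'(c)}{(c-c')M'(c')}\,t_{c'}^2+(\text{a $\pi$-integral term independent of }t_{c'}).
\]
The coefficient of $t_{c'}^2$ is a unit at $\pi$. So, given all the other coordinates, the second congruence in \eqref{eq-bad} confines $t_{c'}$ to at most two classes modulo $p$.

Summing over $c$ and $\pi$, the probability that $f_t$ fails to be admissible at some $p\notin\Sigma$ is at most
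\[
6m\sum_{12n<p\ll T^2}\Big(\frac1p+O\Big(\frac1T\Big)\Big)\Big(\frac2p+O\Big(\frac1{T^2}\Big)\Big)
\le\frac mn+O\Big(\frac{\log T}{T}\Big).
\]
This is less than $1$ for large $T$.
\end{proof}

By Lemma \ref{lem-sieve} and Proposition \ref{prop-rank}, there is an $S_n$-field of signature $(r_1,r_2)$ and unit signature rank $s$ in which $\ell_1$ is totally ramified. Since $\ell_1$ can be taken arbitrarily large, there are infinitely many such fields.
\end{proof}

\subsection{Large ranks}

Here we need only the case $\gamma=1$ of Proposition \ref{prop-rec}. The work lies in constructing enough units.

\begin{proof}[Proof of Theorem \ref{thm-large}]
Put $j=r-s$ and $e=2s-r$, so that $s=j+e$ and $r=2j+e$. Let $G_0=\prod_{k=0}^{j}(x-8k)$. For $1\le l\le e-1$, define recursively
\[
g_l=(x-A_l)G_{l-1}^2-1,\qquad G_l=G_{l-1}g_l,
\]
where $A_l$ is an integer larger than every real root of $G_{l-1}$ and of $G_{l-1}'$. The polynomial $g_l$ is monic, is negative for $x\le A_l$, and has positive derivative for $x>A_l$. It therefore has a single real root $\rho_l$, which is simple, and
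\[
8j<\rho_1<\dots<\rho_{e-1}.
\]
Put $G=G_{e-1}$ and $d=\deg G$. The polynomials $G_0,g_1,\dots,g_{e-1}$ are pairwise comaximal in $\Z[x]$. Hence there is an $\eta\in\Z[x]$ of degree less than $d$ such that
\[
\eta\equiv1\pmod{G_0},\qquad\eta\equiv(-1)^l\pmod{g_l}.
\]
We consider the polynomials $f=\eta+Gh$, where $h\in\Z[x]$ has degree $n-d$. The recursion $\deg G_l=3\deg G_{l-1}+1$ gives $d+\frac12=3^{e-1}(j+\frac32)$, so
\[
d+j+2\le3^{e-1}(2j+3)\le3^{e+j}\le n.
\]

\emph{The real roots.} The polynomial $G$ has exactly $s$ real roots, all simple. Thus $n-d\equiv r-s=j\pmod2$. We may therefore choose $h_0\in\R[x]$ of degree $n-d$ with exactly $j$ real roots, all simple, one in each interval $(8k-8,8k)$ for $1\le k\le j$. Normalize $h_0$ so that $Gh_0$ is positive on $(-\infty,0)$. Then the derivative of $Gh_0$ is negative at each $8k$, and has sign $(-1)^{l+1}$ at $\rho_l$.

Let $\Omega$ be a small box about $h_0$, and take $h\in T\Omega$ with $T$ large. Then $f/T$ is close to $Gh_0$, so $f$ has exactly $s+j=r$ real roots. Since $f(8k)=1$ and $f(\rho_l)=(-1)^l$, the root of $f$ near each real root of $G$ lies to its right. Hence all real roots of $f$ are positive, exactly $2k$ of them are less than $8k$, and exactly $2j+l$ of them are less than $\rho_l$.

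\emph{The Galois group.} Regard $\eta,G,xG,\dots,x^{n-d}G$ as binary forms of degree $n$. They are linearly independent and have no common zero, and the ratio of two of them is $x$. So they map $\mathbb P^1$ birationally onto a nondegenerate curve of degree $n$ in $\mathbb P^{n-d+1}$. The monodromy group of the general hyperplane section of such a curve is $S_n$ \cite[Ch.~III, \S1]{ACGH}. Thus $\eta+Gh$ has geometric Galois group $S_n$ when the coefficients of $h$ are indeterminates.

Fix any number field $E$. By Hilbert's irreducibility theorem, the integral $h$ for which $f$ does not have Galois group $S_n$ over $E$ have density zero \cite[Ch.~3]{Ser}. For large $T$, we may therefore choose $h\in T\Omega$ outside this set. Taking $E$ to contain any given finite list of fields, we obtain infinitely many distinct $S_n$-fields $K=\Q(\theta)$ with $f(\theta)=0$.

\emph{The units.} We claim that
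\[
\beta_k=\frac{\theta-8k}{\theta}\quad(1\le k\le j)\qquad\text{and}\qquad\varepsilon_l=\frac{g_l(\theta)}{\theta^{\deg g_l}}\quad(1\le l\le e-1)
\]
are units. At a prime where $\theta$ is not integral, this holds because the numerators are monic in $\theta$. At a prime where $\theta$ is integral, the congruences $f\equiv1\pmod{G_0}$ and $f\equiv\pm1\pmod{g_l}$ show that $\theta$, $\theta-8k$, and $g_l(\theta)$ are units. This proves the claim, and also shows that $1/\theta$ is an algebraic integer.

The unit $\beta_k$ is negative at exactly the first $2k$ real places, and $\varepsilon_l$ at exactly the first $2j+l$. Together with $-1$, these units give $j+e=s$ independent sign vectors. On the other hand, $\beta_k=1-8k/\theta$ is a square at every place above $2$. By Proposition \ref{prop-rec} with $\beta=\beta_k$ and $\gamma=1$, the signs of any unit at the first $2k$ real places have product $1$. These are $j$ independent relations, so $s(K)\le r-j=s$. Hence $s(K)=s$.
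\end{proof}

\end{document}
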